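\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LK}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nablab}{\bar{\nabla}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Curvature invariants as polynomials in Nambu brackets]{On curvature invariants of embedded manifolds\\ as polynomials in Nambu brackets}
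\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write the Riemann, Ricci and scalar curvatures of an embedded manifold in terms of Nambu brackets of the embedding coordinates, with optimal denominators. In Euclidean space we find such formulas for all curvature invariants, and determine the optimal denominator up to an error which, for bounded differential order, is sublinear in the weight. The proof rests on an asymptotic first fundamental theorem for the Nambu bracket. In particular, a homogeneous differential invariant of a volume form has a power that is a polynomial in iterated brackets if and only if its degree and its number of derivatives satisfy one linear inequality.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A volume form $\omega=\rho\,du^1\wedge\cdots\wedge du^n$ on a manifold $\Sigma$ defines the Nambu bracket
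\begin{align*}
  \{f_1,\ldots,f_n\}=\frac{1}{\rho}\,\eps^{a_1\cdots a_n}(\d_{a_1}f_1)\cdots(\d_{a_n}f_n).
\end{align*}
When $\Sigma$ is embedded by functions $x^1,\ldots,x^m$, one may ask which geometric quantities can be built from the $x^i$ by multiplying and nesting brackets. The question comes from matrix regularizations of membranes, where products and brackets have matrix counterparts but partial derivatives have no simple ones.

Arnlind, Hoppe and Huisken \cite{AHH10} expressed the Ricci curvature, Weingarten's formula and the Codazzi-Mainardi equations through brackets of the $x^i$ and of a normal frame. In \cite{AHH12} the frame is eliminated by means of the normal projection, and a formula quadratic in double brackets is given for surfaces. Arnlind and Huisken \cite{AH14} went on to treat the full curvature tensor, indefinite metrics, and other brackets compatible with the metric. All these formulas divide by powers of $\gamma=\sqrt{g}/\rho$, where $g$ is the determinant of the induced metric. They leave open how much division is needed, and which quantities need none.

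We first show that the curvature tensor, viewed on $(n-2)$-vectors, is $\gamma^{-4}$ times a quadratic expression in double brackets, plus an ambient term, cp.\ Theorem \ref{thm:curvature}. For instance, in $\reals^m$ the scalar curvature satisfies
\begin{align*}
  (n-2)!\,\gamma^4R=\frac{\{\{x^i,x^J\},x^i,x^K\}\{\{x^j,x^J\},x^j,x^K\}}{(n-1)!}
  -\frac{\{\{x^I\},x^j,x^K\}\{\{x^I\},x^j,x^K\}}{n!},
\end{align*}
with summation over $i,j$ and over multi-indices $I,J,K$ of lengths $n,n-1,n-2$. The Ricci tensor requires $\gamma^6$. Neither exponent can be lowered.

Our main results concern arbitrary invariants. Let $F$ be a scalar curvature invariant of a submanifold of $\reals^m$, of dimension $(\text{length})^{-w}$. Let $\delta(F)$ be the least even power of $\gamma$ that turns $F$ into a polynomial in the partial derivatives of $x$, and let $\nu(F)$ be the least one that turns it into a polynomial in iterated brackets. The first number is found by clearing denominators in local coordinates; the second is the one of interest. In Theorem \ref{thm:denominators} we prove the sharp bound $\nu(F)\leq 3w$ and, for every $\epsilon>0$,
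\begin{align}\label{eq:intro}
  \max\big(\delta(F),\,w+2\big)\leq\nu(F)\leq\max\big(\delta(F),\,(1+\epsilon)w+C\big).
\end{align}
Here $C$ depends only on $n$, $\epsilon$ and the differential order of $F$. For polynomials in the second fundamental form one may take $\epsilon=0$, and for such polynomials on hypersurfaces we compute $\nu(F)$ exactly.

Behind \eqref{eq:intro} is a statement that involves no metric. Consider a polynomial of degree $d$ in the derivatives of $x$, containing $n\ell$ derivatives in total and invariant under volume preserving changes of coordinates. If it is a non-constant polynomial in iterated brackets, then $c=d-(n-1)\ell$ is positive. Theorem \ref{thm:FFT} is an asymptotic converse: for bounded differential order, the invariant is a polynomial in iterated brackets as soon as $c\geq\epsilon\ell$ and $c$ is large. Hence some power of a non-constant invariant is such a polynomial exactly when $c>0$.

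For $n=2$ these invariants belong to the symplectic operad of Mathieu \cite{Mat}, who showed that it is not exhausted by Poisson polynomials. Ren and Schedler \cite{RS} proved that certain isotypic components do consist of Poisson polynomials. For vector fields on the line, the analogous problem was recently solved by Dotsenko, Mashurov and Sartayev \cite{DMS}. We do not obtain a completely exact criterion: $c\geq1$ is not sufficient (Example \ref{ex:wronskian}), and we do not know whether $c\geq2$ is. Our constants $C$ are not explicit.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:curvature} contains the curvature formulas. Section \ref{sec:invariants} compares bracket polynomials with general invariants, and Section \ref{sec:denominators} applies the comparison to geometry. In Section \ref{sec:hypersurfaces} we turn to hypersurfaces, which also furnish the proofs of optimality.

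\section{Preliminaries}\label{sec:prelim}

\noindent Let $\Sigma$ be an oriented manifold of dimension $n\geq2$, immersed in a Riemannian manifold $(M,\bar g)$ of dimension $m>n$. We use local coordinates $u^a$ on $\Sigma$ and $x^i$ on $M$, and put $e_a=(\d_ax^i)\d_i$. Barred objects belong to $M$, and $\alpha_{ab}=\alpha(e_a,e_b)$ is the second fundamental form. Our sign convention is fixed by Gauss' equation
\begin{align}\label{eq:gauss}
  R_{abcd}=\bar R(e_a,e_b,e_c,e_d)+\ip{\alpha_{ac},\alpha_{bd}}-\ip{\alpha_{ad},\alpha_{bc}}.
\end{align}
The Einstein tensor is $G=\Ric-\frac12Rg$. Tensors on $\Sigma$ are pushed forward to $M$, so that for example $\Ric^{kl}=\Ric^{ab}(\d_ax^k)(\d_bx^l)$.

Capital indices are multi-indices, and $x^I$ stands for the list $x^{i_1},x^{i_2},\ldots$ inside a bracket. Repeated ambient indices are summed over all values, and two upper ones are contracted with $\bar g$. On exterior powers we use the inner product in which wedge products of orthonormal vectors have unit length, and $\iota_v$ is the adjoint of $v\wedge\cdot\,$.

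In place of a normal frame we work with the tangent $n$-vector
\begin{align*}
  \tau=\rho^{-1}e_1\wedge\cdots\wedge e_n,\qquad \tau^I=\{x^I\},\qquad
  \gamma^2=|\tau|^2=\frac{1}{n!}\tau^I\tau^I.
\end{align*}
As in \cite{AHH10}, the tensor $(\P^2)^{kl}=\tau^{kJ}\tau^{lJ}/(n-1)!$ is $\gamma^2$ times the orthogonal projection onto $T\Sigma$. Differentiating $e_b\wedge\tau=0$ gives
\begin{align}\label{eq:alphatau}
  \alpha_{ab}\wedge\tau=-e_b\wedge\nablab_a\tau .
\end{align}
Since $\ip{\xi\wedge\tau,\xi'\wedge\tau}=\gamma^2\ip{\xi,\xi'}$ for normal vectors $\xi,\xi'$, it follows that
\begin{align}\label{eq:alphaalpha}
  \gamma^2\ip{\alpha_{ac},\alpha_{db}}=\ip{e_c\wedge\nablab_a\tau,\;e_b\wedge\nablab_d\tau}.
\end{align}

\section{Curvature in terms of double brackets}\label{sec:curvature}

\noindent For a multi-index $K$ of length $n-2$, define the bivector $\theta_K$ by $\{f,h,x^K\}=\theta_K^{ab}(\d_af)(\d_bh)$. Set $Q^{I,j,K}=\theta_K^{ab}(\nablab_a\tau)^I(\d_bx^j)$, that is,
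\begin{align*}
  Q^{I,j,K}=\{\{x^I\},x^j,x^K\}
  +\sum_{s=1}^n\bar\Gamma^{i_s}_{kl}\,\{x^{i_1},\ldots,x^l,\ldots,x^{i_n}\}\{x^k,x^j,x^K\},
\end{align*}
with $x^l$ in position $s$. From these we form
\begin{align*}
  \R^{K,L}=\frac{Q^{iJ,i,K}Q^{jJ,j,L}}{(n-1)!}-\frac{Q^{I,j,K}Q^{I,j,L}}{n!}
  +\frac{\gamma^2}{2}\bar R_{ijkl}\{x^i,x^j,x^K\}\{x^k,x^l,x^L\}.
\end{align*}
This expression contains no normal vectors and no division by $\gamma$. For $M=\reals^m$ it is a quadratic form in the double brackets $\{\{x^I\},x^j,x^K\}$.

\begin{theorem}\label{thm:curvature}
The curvature tensor of $\Sigma$ satisfies
\begin{align}\label{eq:riemann}
  \gamma^2\,\theta_K^{ab}\theta_L^{cd}R_{abcd}=2\R^{K,L}.
\end{align}
In particular, if $E_1,\ldots,E_n$ is an orthonormal basis of $T\Sigma$ and $V=E_3\otimes\cdots\otimes E_n$, the sectional curvature of $E_1\wedge E_2$ is $\frac12\gamma^{-4}\R^{K,L}V_KV_L$. Moreover,
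\begin{align}
  \gamma^4R&=\frac{1}{(n-2)!}\,\R^{K,K},\label{eq:scalar}\\
  \gamma^4G^{kl}&=-\frac{1}{2(n-3)!}\,\R^{kK',lK'}\qquad(n\geq3),\label{eq:einstein}\\
  \gamma^6\Ric^{kl}&=\gamma^2\big(\gamma^4G^{kl}\big)+\tfrac12\big(\gamma^4R\big)(\P^2)^{kl},\label{eq:ricci}
\end{align}
where $K'$ has length $n-3$, and $G=0$ if $n=2$.
\end{theorem}

\begin{proof}
By \eqref{eq:gauss} and the antisymmetry of $\theta_L$, the left hand side of \eqref{eq:riemann} is twice the ambient term of $\R^{K,L}$ plus $2\gamma^2\theta_K^{ab}\theta_L^{cd}\ip{\alpha_{ac},\alpha_{db}}$. Expanding \eqref{eq:alphaalpha} gives
\begin{align*}
  \gamma^2\ip{\alpha_{ac},\alpha_{db}}
  &=g_{bc}\ip{\nablab_a\tau,\nablab_d\tau}-\ip{\iota_{e_b}\nablab_a\tau,\iota_{e_c}\nablab_d\tau}\\
  &=\frac{(\nablab_a\tau)^Ie_b^j\;e_c^j(\nablab_d\tau)^I}{n!}
  -\frac{(\nablab_a\tau)^{iJ}e_b^i\;e_c^j(\nablab_d\tau)^{jJ}}{(n-1)!}.
\end{align*}
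Since $\theta_K^{ab}(\nablab_a\tau)^Ie_b^j=Q^{I,j,K}$ and $\theta_L^{cd}e_c^j(\nablab_d\tau)^I=-Q^{I,j,L}$, this proves \eqref{eq:riemann}.

Now choose coordinates with $e_a=E_a$ at a given point. There one has
$\theta_K^{ab}=\gamma\,\eps^{abp_1\cdots p_{n-2}}E_{p_1}^{k_1}\cdots E_{p_{n-2}}^{k_{n-2}}$, and the formula for the sectional curvature follows. Writing $\delta$ for generalized Kronecker symbols, one also finds
\begin{align*}
  \theta_K^{ab}\theta_K^{cd}=(n-2)!\,\gamma^2\delta^{ab}_{cd},\qquad
  \theta_{kK'}^{ab}\theta_{lK'}^{cd}=(n-3)!\,\gamma^2\delta^{abp}_{cdq}E_p^kE_q^l,
\end{align*}
where $K$ and $K'$ are contracted with $\bar g$. As $\delta^{ab}_{cd}R_{abcd}=2R$ and $\delta^{abp}_{cdq}R_{abcd}=-4G_{pq}$, we obtain \eqref{eq:scalar} and \eqref{eq:einstein}. Equation \eqref{eq:ricci} is the definition of $G$.
\end{proof}

\noindent For surfaces in $\reals^m$, equation \eqref{eq:scalar} reduces to the formula for the Gaussian curvature in \cite{AHH12}. The same method applies to the Lipschitz-Killing curvatures
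\begin{align*}
  \LK_k=2^{-k}\delta^{a_1\cdots a_{2k}}_{b_1\cdots b_{2k}}
  R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}},\qquad 2\leq 2k\leq n,
\end{align*}
which include the Gauss-Bonnet integrand when $n$ is even.

\begin{proposition}\label{prop:LK}
If $M=\reals^m$ then, with $K$ of length $n-2k$,
\begin{align*}
  \gamma^{2k+2}\LK_k=\frac{\delta^{i_1I_1}_{i_2I_2}\cdots\delta^{i_{2k-1}I_{2k-1}}_{i_{2k}I_{2k}}}{(n-2k)!\,(n!)^{2k}}
  \{\tau^{I_1},\ldots,\tau^{I_{2k}},x^K\}\{x^{i_1},\ldots,x^{i_{2k}},x^K\}.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:gauss} and the formula for the minors of an inverse matrix,
\begin{align*}
  \LK_k=\frac{\eps^{a_1\cdots a_n}\eps^{b_1\cdots b_n}}{(n-2k)!\,\rho^2\gamma^2}
  \prod_{s=1}^k\ip{\alpha_{a_{2s-1}b_{2s-1}},\alpha_{a_{2s}b_{2s}}}\prod_{s=2k+1}^ng_{a_sb_s}.
\end{align*}
Insert $\gamma^2\ip{\alpha_{ab},\alpha_{cd}}=(n!)^{-2}\delta^{iI}_{jJ}(\d_a\tau^I)(\d_bx^i)(\d_c\tau^J)(\d_dx^j)$, which is \eqref{eq:alphaalpha} in components, and $g_{ab}=(\d_ax^i)(\d_bx^i)$. Each Levi-Civita symbol then produces one of the two brackets.
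\end{proof}

\section{Nambu polynomials and differential invariants}\label{sec:invariants}

\noindent In this section $x^1,\ldots,x^m$, with $m\geq n$, are arbitrary functions, and no metric is used. Coordinates with $\rho=1$ will be called \emph{unimodular}. Let $\J$ be the real polynomial ring in the derivatives $\d^\beta x^i$ with $|\beta|\geq1$.

\begin{definition}
An \emph{invariant} is an element $\Phi\in\J$ whose value at a point is the same in all unimodular coordinates. Its \emph{order} is the highest $|\beta|$ that occurs. It is \emph{homogeneous}, of \emph{degree} $d$ and \emph{length} $\ell$, if each of its monomials has $d$ factors and $n\ell$ derivatives in total. Its \emph{index} is then
\begin{align*}
  c=d-(n-1)\ell .
\end{align*}
\end{definition}

\noindent Invariance under diagonal matrices of determinant one shows that each monomial contains exactly $\ell$ derivatives in each direction. Thus $\ell$ and $c$ are integers, and $\ell\geq1$ unless $\Phi$ is constant.

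An \emph{iterated bracket} is a bracket whose entries are functions $x^i$ or, recursively, iterated brackets. If it contains $\ell$ brackets, it is a homogeneous invariant of length $\ell$ and degree $(n-1)\ell+1$, hence of index $1$. We denote by $\N$ the algebra generated by the iterated brackets and call its elements \emph{Nambu polynomials}. The index grades this algebra:
\begin{align}\label{eq:grading}
  \N=\N_0\oplus\N_1\oplus\N_2\oplus\cdots,\qquad\N_0=\reals,
\end{align}
where $\N_k$ is spanned by the products of $k$ iterated brackets. The iterated brackets of length at most $\lambda$ generate a finitely generated subalgebra $\N[\lambda]$.

No generality is lost in this definition. By the Leibniz rule, any expression made from the $x^i$ by sums, products and brackets is a polynomial in the $x^i$ and in iterated brackets. If it is translation invariant, one may set the undifferentiated $x^i$ to zero and obtain an element of $\N$.

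The first step is to use brackets as coordinate derivatives. This is the classical normalization of differential invariants; a version of it also appears in \cite{RS}.

\begin{lemma}\label{lem:conductor}
Let $\Phi$ be a homogeneous invariant of length $\ell\geq1$ and order at most $r$, and put $\mu=2(n-1)\ell$. If $B_1,\ldots,B_\mu$ are iterated brackets of length at most $\lambda$, then
\begin{align*}
  B_1\cdots B_\mu\,\Phi\in\N[rn\lambda].
\end{align*}
In particular, $\N_k\Phi\subset\N$ for all $k\geq\mu$.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_p$ be the entries of the outermost brackets of $B_1,\ldots,B_\mu$. Let $y^1,\ldots,y^n$ be real linear combinations of the $T_j$, and set
\begin{align*}
  B=\{y^1,\ldots,y^n\},\qquad D_af=\{y^1,\ldots,y^{a-1},f,y^{a+1},\ldots,y^n\}.
\end{align*}
We first show that $B^\mu\Phi\in\N[rn\lambda]$. We may assume that $B$ is not the zero polynomial.

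Near a point $o$ with $B(o)\neq0$, the $y^a$ are coordinates, $\omega=B^{-1}dy^1\wedge\cdots\wedge dy^n$ and $D_a=B\,\d/\d y^a$. Hence
\begin{align*}
  z^a=y^a\quad(a<n),\qquad z^n=\int_{y^n(o)}^{y^n}B^{-1}dy^n
\end{align*}
are unimodular coordinates. One has $\d/\d z^n=D_n$ everywhere. For $a<n$ one has $\d/\d z^a=B^{-1}D_a$ along the hypersurface $z^n=0$, to which these vector fields are tangent. Therefore, at $o$,
\begin{align*}
  \d_z^\beta x^i=(B^{-1}D_1)^{\beta_1}\cdots(B^{-1}D_{n-1})^{\beta_{n-1}}D_n^{\beta_n}x^i .
\end{align*}
Since $B^{-1}D_a(B^{-k}f)=B^{-k-2}(BD_af-kfD_aB)$, the product
$B^{2(\beta_1+\cdots+\beta_{n-1})}\d_z^\beta x^i$ is, for $1\leq|\beta|\leq r$, a universal polynomial in
\begin{align*}
  D_{a_1}\cdots D_{a_s}x^i\quad(1\leq s\leq r),\qquad D_{a_1}\cdots D_{a_s}B\quad(0\leq s<r).
\end{align*}
The $T_j$ contain fewer than $\lambda$ brackets each, so these quantities are linear combinations of iterated brackets of length at most $rn\lambda$. Evaluate $\Phi$ in the coordinates $z$. Each of its monomials has $(n-1)\ell$ derivatives in the first $n-1$ directions, so $B^\mu\Phi$ agrees with a fixed element of $\N[rn\lambda]$ wherever $B\neq0$. This is then an identity in $\J$.

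Finally, $B_1,\ldots,B_\mu$ are, up to sign, maximal minors of the $n\times p$ matrix $(\d_aT_j)$, or zero. The forms of degree $\mu$ in the maximal minors of a generic $n\times p$ matrix make up an irreducible $GL_p$-module \cite[Chapters 8 and 9]{Ful}. This module is therefore spanned by the $GL_p$-orbit of the $\mu$-th power of one minor. Hence $B_1\cdots B_\mu$ is a linear combination of powers $B^\mu$ of the kind just considered.
\end{proof}

\noindent The lemma trades short brackets for longer ones. The next step shows that, when the index is positive, enough short brackets remain.

\begin{lemma}\label{lem:integral}
Let $r,\eta\geq1$ be integers and put $\lambda=2n\eta^2$. Every homogeneous invariant $\Phi$ of order at most $r$ with $1\leq\ell\leq\eta c$ is integral over $\N[rn\lambda]$.
\end{lemma}

\begin{proof}
Let $\mu=2(n-1)\ell$. Let $A$ be the span of those products of $\mu$ iterated brackets in which every factor has length at most $\lambda$ and the total length is at most $\eta\mu$. The space $A$ is finite dimensional, and it contains $\{x^1,\ldots,x^n\}^\mu\neq0$.

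Multiply such a product by $\Phi$. By Lemma \ref{lem:conductor} and homogeneity, the result is a linear combination of products of $\mu+c$ iterated brackets from $\N[rn\lambda]$, with total length at most
\begin{align*}
  \eta\mu+\ell\leq\eta(\mu+c).
\end{align*}
Consider one of these products. Since $\mu+c\leq2n\eta c$, the number of its factors of length greater than $\lambda$ is at most $\eta(\mu+c)/\lambda\leq c$. Its $\mu$ shortest factors thus have length at most $\lambda$. Their average length does not exceed the average over all factors, which is at most $\eta$. So their product lies in $A$, and we have proved that
\begin{align*}
  \Phi A\subset\N[rn\lambda]\,A .
\end{align*}
For a basis $(f_j)$ of $A$, write $\Phi f_j=\sum_ka_{jk}f_k$ with $a_{jk}\in\N[rn\lambda]$. As $\J$ is a domain, $\det(\Phi\delta_{jk}-a_{jk})=0$.
\end{proof}

\begin{theorem}\label{thm:FFT}
For every $r\geq1$ and $\epsilon>0$ there is a constant $C=C(n,r,\epsilon)$, independent of $m$, such that every homogeneous invariant of order at most $r$ with
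\begin{align*}
  c\geq\epsilon\ell\qquad\text{and}\qquad c\geq C
\end{align*}
is a Nambu polynomial. A non-constant homogeneous invariant with $c\leq0$ is never a Nambu polynomial.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{eq:grading}. For the first, we begin with a fixed $m$. Choose an integer $\eta\geq1/\epsilon$, let $\lambda=2n\eta^2$ and put $\N'=\N[rn\lambda]$. Let $\mathcal{X}$ be the set of homogeneous invariants of order at most $r$ with $1\leq\ell\leq\eta c$.

The elements of $\mathcal{X}$ lie in the field of fractions of $\N'$ by Lemma \ref{lem:conductor}, and they are integral over $\N'$ by Lemma \ref{lem:integral}. By Noether's theorem, the normalization of a finitely generated domain over a field is a finite module over that domain \cite[Corollary 13.13]{Eis}. Since $\N'$ is Noetherian, the $\N'$-module generated by $\mathcal{X}$ is generated by finitely many $\Phi_1,\ldots,\Phi_s\in\mathcal{X}$. Let $\ell_j$ and $c_j$ be their lengths and indices.

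If $\Phi\in\mathcal{X}$ has index $c$, then taking homogeneous components gives $\Phi=\sum_ja_j\Phi_j$ with $a_j\in\N_{c-c_j}$. If
\begin{align*}
  c\geq C:=\max_j\big(c_j+2(n-1)\ell_j\big),
\end{align*}
every term lies in $\N$ by Lemma \ref{lem:conductor}.

It remains to remove the dependence on $m$. Let $m_0$ be the number of $\beta$ with $1\leq|\beta|\leq r$. The polynomials of order at most $r$ form the $GL_m$-module $\operatorname{Sym}(\reals^m\otimes\reals^{m_0})$. By Cauchy's formula \cite[Section 8.3]{Ful}, only partitions with at most $m_0$ rows occur in it. The invariants of given degree and length form a submodule, which is therefore generated by highest weight vectors involving only $x^1,\ldots,x^{m_0}$. Since $\N$ is $GL_m$-stable, the constant for $m_0$ serves for all $m>m_0$. It also serves for $m<m_0$, as one sees by setting the additional functions to zero.
\end{proof}

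\begin{corollary}\label{cor:powers}
For a non-constant homogeneous invariant $\Phi$ the following are equivalent:
\begin{enumerate}
\item the index of $\Phi$ is positive;
\item some positive power of $\Phi$ is a Nambu polynomial;
\item all sufficiently high powers of $\Phi$ are Nambu polynomials.
\end{enumerate}
\end{corollary}

\begin{proof}
The power $\Phi^k$ has the same order as $\Phi$, index $kc$ and length $k\ell$. If $c>0$, apply Theorem \ref{thm:FFT} with $\epsilon=c/\ell$. If $c\leq0$, apply its last statement.
\end{proof}

\noindent For the second order invariants that arise in geometry, the condition $c\geq\epsilon\ell$ can be dropped. Let $\S$ be the algebra of polynomials in $\d_ax^i$ and $\d_a\d_bx^i$ that are unchanged under $SL_n$ and under all substitutions
\begin{align}\label{eq:shift}
  \d_a\d_bx^i\mapsto\d_a\d_bx^i+\Gamma^p_{ab}\,\d_px^i,\qquad\Gamma^p_{ab}=\Gamma^p_{ba}\in\reals.
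\end{align}
The elements of $\S$ are invariants, and $\S$ is spanned by homogeneous ones.

\begin{proposition}\label{prop:secondorder}
There is a constant $C=C(n)$ such that every homogeneous element of $\S$ of index at least $C$ is a Nambu polynomial.
\end{proposition}

\begin{proof}
As in Theorem \ref{thm:FFT}, it suffices to treat a fixed $m$. We use the following theorem of Grosshans \cite{Gro}: if a reductive group acts rationally on a finitely generated algebra, then the invariants of the unipotent radical of a parabolic subgroup are finitely generated. It applies over $\reals$ by complexification.

Arrange the first and second derivatives as the columns of an $m\times m_0$ matrix. The substitutions \eqref{eq:shift} then form the unipotent radical of a maximal parabolic subgroup of $GL_{m_0}$, and they are normalized by the reductive group $SL_n$. Hence $\S$ has finitely many homogeneous generators. By Gordan's lemma, the monomials of non-negative index in these generators form a finitely generated monoid. So the part of $\S$ of non-negative index is generated by non-constant homogeneous elements $\Phi_1,\ldots,\Phi_s$ with indices $c_j\geq0$.

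By Lemma \ref{lem:conductor} there is a $\mu$ such that every $\Phi_j$ maps $\N_{\geq\mu}=\bigoplus_{k\geq\mu}\N_k$ into itself. By Corollary \ref{cor:powers} there is a $k$ such that $\Phi_j^k\in\N_{\geq\mu}$ whenever $c_j>0$. A monomial in the $\Phi_j$ of index greater than $k\sum_jc_j$ contains one of these powers as a factor, and therefore lies in $\N_{\geq\mu}$.
\end{proof}

\noindent A classical generalized Wronskian shows that one cannot take $C=1$ in Proposition \ref{prop:secondorder}, and that powers are needed in Corollary \ref{cor:powers}.

\begin{example}\label{ex:wronskian}
Let $m=n+n(n+1)/2$, and let $W$ be the determinant of the square matrix with columns $\d_ax$ and $\d_a\d_bx$, $a\leq b$. Under any change of coordinates, $W$ is multiplied by the $(n+2)$-th power of the Jacobian. It has length $n+2$ and index $2-n(n-1)/2$. Hence
\begin{align*}
  \Phi=W\,\{x^1,\ldots,x^n\}^{n(n-1)/2-1}
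\end{align*}
has index $1$ and some length $\ell\geq2$.

Suppose that $\Phi\in\N$. Then $\Phi$ is a linear combination of iterated brackets. Since $\{T_1,\ldots,T_n\}\omega=d(T_1\,dT_2\wedge\cdots\wedge dT_n)$, the integral of $\Phi$ over a ball depends only on $x$ near the boundary. For $x=(u^a,u^au^b)_{a\leq b}$, the function $\Phi$ is a non-zero constant. Replacing $x$ by $x\circ\psi$, where $\psi$ is a diffeomorphism with compact support in the ball, shows that $(\det D\psi)^\ell$ has mean value $1$. As $\det D\psi$ also has mean value $1$, Jensen's inequality forces $\det D\psi=1$ for every such $\psi$, which is absurd.
\end{example}

\begin{remark}
In \cite{RS}, the dimension of the space of invariant operators with $2\ell$ derivatives, modulo Poisson polynomials, is shown to be a polynomial of degree at most $2\ell-3$ in the number of arguments. On the symplectic plane, equality requires an invariant outside $\N$ of length $\ell$ and degree $2\ell-3$, hence of order at most $4$ and index $\ell-3$. By Theorem \ref{thm:FFT} there is none for large $\ell$. So in dimension two the bound is not attained for large $\ell$, although the introduction of \cite{RS} can be read as saying that it is.
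\end{remark}

\section{Denominators of curvature invariants}\label{sec:denominators}

\noindent From now on $M=\reals^m$ with $m>n$, and we use unimodular coordinates, so that $\gamma^2=g\in\N$. Let $\nabla^j\alpha$ denote the covariant derivatives of $\alpha$ with respect to the tangent and normal connections.

A \emph{curvature invariant of weight} $w\geq1$ is a linear combination of complete contractions of tensors
\begin{align*}
  \nabla^{j_1}\alpha\otimes\cdots\otimes\nabla^{j_s}\alpha,\qquad (j_1+1)+\cdots+(j_s+1)=w,
\end{align*}
in which tangent indices are paired with tangent ones, and normal with normal. It has \emph{order at most} $r$ if all $j_k\leq r-2$. By Weyl's theorem \cite{Wey}, these invariants span the $O(n)\times O(m-n)$-invariant polynomials in the $\nabla^j\alpha$ without constant term. By \eqref{eq:gauss} they include all scalars formed from the curvature tensor and its covariant derivatives. There are $s$ normal and $w+s$ tangent indices, so $w$ is even.

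We first express the tensors $\nabla^j\alpha$ themselves by brackets. Put $t=\tau/\gamma$. The maps $X\mapsto\iota_Xt$ and $\xi\mapsto\xi\wedge t$ embed the tangent and normal spaces isometrically in $\Lambda^{n-1}\reals^m$ and $\Lambda^{n+1}\reals^m$. Let
\begin{align*}
  A_j\in(\Lambda^{n-1}\reals^m)^{\otimes(j+2)}\otimes\Lambda^{n+1}\reals^m
\end{align*}
be the image of $\nabla^j\alpha$ under these maps.

\begin{proposition}\label{prop:tensors}
The components of $\gamma^{3(j+1)}A_j$ are Nambu polynomials.
\end{proposition}

\begin{proof}
Let $E_a$ be an orthonormal tangent frame. The operator
\begin{align*}
  \D f=\sum_aE_a(f)\,\iota_{E_a}\tau
\end{align*}
has components $\{f,x^J\}$, and these lie in $\N$ if $f=x^i$ or $f\in\N$. By \eqref{eq:alphatau},
\begin{align*}
  \gamma^3A_0=-\sum_{a,b}\iota_{E_a}\tau\otimes\iota_{E_b}\tau\otimes\big(E_b(x)\wedge E_a(\tau)\big).
\end{align*}
Its components are sums of products of components of $\D\tau^I$ and $\D x^i$, which settles the case $j=0$.

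On the trivial bundle $\Sigma\times\reals^m$, the sum of the tangent and normal connections is $\d_X-S_X$. Here $S_X$ is the skew-symmetric map that sends a tangent vector $Y$ to $\alpha(X,Y)$ and sends normal vectors to tangent ones. The $n$-vector $t$ is parallel for this connection, and hence so are the two embeddings above. Moreover $\d_Xt=\sum_a\alpha(X,E_a)\wedge\iota_{E_a}t$, which gives
\begin{align*}
  \ip{\iota_v\d_X\tau,\iota_{v'}\tau}=\gamma^2\ip{\alpha(X,v'^{\top}),v}+\gamma X(\gamma)\ip{v^\top,v'^\top}
\end{align*}
for $v,v'\in\reals^m$, where $\top$ denotes the tangential part. Antisymmetrizing in $v$ and $v'$ removes the last term and leaves
\begin{align*}
  \gamma^2S_X^{kl}=\frac{1}{(n-1)!}\big(X(\tau^{kJ})\tau^{lJ}-X(\tau^{lJ})\tau^{kJ}\big).
\end{align*}
Suppose that $U=\gamma^kA_j$ has components in $\N$. Letting $S_X$ act on tensors as a derivation, we have
\begin{align*}
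  \gamma^{k+3}A_{j+1}=\sum_a\iota_{E_a}\tau\otimes
  \Big(\gamma^2E_a(U)-\frac k2E_a(\gamma^2)\,U-\gamma^2S_{E_a}U\Big).
\end{align*}
In every term, $E_a$ differentiates one element of $\N$ and combines with $\iota_{E_a}\tau$ to give $\D$. This completes the induction.
\end{proof}

\begin{definition}
For a non-zero curvature invariant $F$, let $\delta(F)$ be the least even integer $\ell$ with $\gamma^\ell F\in\J$, and let $\nu(F)$ be the least even integer $\ell$ with $\gamma^\ell F\in\N$.
\end{definition}

\begin{theorem}\label{thm:denominators}
Let $F\neq0$ be a curvature invariant of weight $w$ of $n$-dimensional submanifolds of $\reals^m$. Then
\begin{align}\label{eq:bounds}
  \max\big(\delta(F),w+2\big)\leq\nu(F)\leq3w .
\end{align}
If $F$ has order at most $r$, then for every $\epsilon>0$
\begin{align}\label{eq:upper}
  \nu(F)\leq\max\big(\delta(F),(1+\epsilon)w+C\big),
\end{align}
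where $C$ depends only on $n$, $r$ and $\epsilon$. If $F$ is a polynomial in $\alpha$ alone, then \eqref{eq:upper} holds with $\epsilon=0$ and a constant depending only on $n$. In both cases $\nu(F)=\delta(F)$ whenever $\delta(F)\geq(1+\epsilon)w+C$.
\end{theorem}

\begin{proof}
A complete contraction of the $\nabla^j\alpha$ equals the corresponding Euclidean contraction of the $A_j$. Hence $\gamma^{3w}F\in\N$ by Proposition \ref{prop:tensors}.

Under $x\mapsto sx$ with $s>0$, the functions $F$ and $\gamma$ are multiplied by $s^{-w}$ and $s^n$. Furthermore, $F$ is independent of the coordinates on $\Sigma$, while every monomial of $\gamma^2$ contains $2n$ derivatives. So if $\gamma^\ell F\in\J$, it is a homogeneous invariant of length $\ell$ and degree $n\ell-w$. In particular $\ell>0$, and the index is
\begin{align*}
  c=\ell-w .
\end{align*}
If $\gamma^\ell F\in\N$, then $c\geq1$ by \eqref{eq:grading}, and $\ell\geq w+2$ because $\ell$ and $w$ are even. Since $\N\subset\J$, this proves \eqref{eq:bounds}.

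Let $C_0\geq 1$ be the constant of Theorem \ref{thm:FFT} for $\epsilon/(1+\epsilon)$. Let $\ell$ be the least even integer with $\ell\geq\delta(F)$ and $\ell\geq(1+\epsilon)w+C_0$. Then $\gamma^\ell F$ is an invariant of order at most $r$ with $c\geq\epsilon\ell/(1+\epsilon)$ and $c\geq C_0$. It is therefore a Nambu polynomial, and \eqref{eq:upper} follows with $C=C_0+2$.

If $F$ is a polynomial in $\alpha$, it is unchanged under \eqref{eq:shift}, because $\alpha_{ab}$ is the normal part of $\d_a\d_bx$. Thus $\gamma^\ell F\in\S$ for even $\ell\geq\delta(F)$, and the same argument applies with Proposition \ref{prop:secondorder} in place of Theorem \ref{thm:FFT}.
\end{proof}

\noindent The weight is a genuine obstruction, separate from $\delta(F)$. With $W$ as in Example \ref{ex:wronskian}, the function $F=\gamma^{-2n-4}W^2$ is the Gram determinant of the vectors $\alpha(E_a,E_b)$, $a\leq b$. It is a curvature invariant of weight $n(n+1)$ with $\delta(F)\leq2n+4$. Hence $\nu(F^k)-\delta(F^k)>k(n^2-n-4)$, which is unbounded in $k$ for $n\geq3$.

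\begin{remark}
Suppose that $\Sigma$ carries a symplectic form $\Omega$, and take $\omega=\Omega^{n/2}/(n/2)!$. Then $\{f_1,\ldots,f_n\}$ is, up to sign, the Pfaffian of the matrix of Poisson brackets $\{f_a,f_b\}$. Theorem \ref{thm:curvature}, Proposition \ref{prop:tensors} and the upper bounds in Theorem \ref{thm:denominators} thus yield formulas in terms of Poisson brackets alone. Unlike those of \cite{AH14}, they require no compatibility between $\Omega$ and the metric.
\end{remark}

\section{Hypersurfaces}\label{sec:hypersurfaces}

\noindent For a hypersurface, the curvature invariants of order two are the symmetric polynomials of even degree in the principal curvatures $\kappa_1,\ldots,\kappa_n$. Their denominators can be determined exactly.

\begin{theorem}\label{thm:hypersurface}
Let $m=n+1$ and $F=f(\kappa_1,\ldots,\kappa_n)$, where $f\neq0$ is symmetric and homogeneous of even degree $w\geq2$. If $f$ has degree $q$ in the variable $\kappa_1$, then
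\begin{align*}
  \nu(F)=\delta(F)=w+2q .
\end{align*}
\end{theorem}

\begin{proof}
The Hodge dual $Z$ of $\tau$ is a normal vector of length $\gamma$ whose components are simple brackets. The scalar second fundamental form is $h_{ab}=-\gamma^{-1}(\d_aZ^i)(\d_bx^i)$. The elementary symmetric functions of the principal curvatures are
\begin{align*}
  \sigma_k=\frac{\eps^{a_1\cdots a_n}\eps^{b_1\cdots b_n}}{k!\,(n-k)!\,g}\prod_{s\leq k}h_{a_sb_s}\prod_{s>k}g_{a_sb_s},
\end{align*}
and therefore (compare the formula with a unit normal in \cite{AHH12})
\begin{align*}
  \gamma^{k+2}\sigma_k=\frac{(-1)^k}{k!\,(n-k)!}
  \{Z^{i_1},\ldots,Z^{i_k},x^{i_{k+1}},\ldots,x^{i_n}\}\{x^{i_1},\ldots,x^{i_n}\}\in\N.
\end{align*}
By the fundamental theorem on symmetric polynomials, $f$ is a linear combination of products $\sigma_{k_1}\cdots\sigma_{k_p}$ with $p\leq q$ and $k_1+\cdots+k_p=w$. Hence $\nu(F)\leq w+2q$.

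For the lower bound, note that $F$ is a rational function of the derivatives of $x$. It may thus be evaluated at complex values, with the inner product extended bilinearly. Let $v_1,\ldots,v_{n+1}$ be the standard basis. For $0<s<1$ and real $\xi_1,\ldots,\xi_n$, put
\begin{align}\label{eq:family}
  \d_1x=v_1+\sqrt{-1}\,s\,v_{n+1},\qquad\d_ax=v_a\quad(a\geq2),\qquad
  \d_a\d_bx=\xi_a\delta_{ab}v_{n+1}.
\end{align}
Then $\gamma^2=1-s^2$, the metric is $\operatorname{diag}(\gamma^2,1,\ldots,1)$, and $\gamma^{-1}(v_{n+1}-\sqrt{-1}\,s\,v_1)$ is a unit normal. Consequently $\kappa_1=\gamma^{-3}\xi_1$ and $\kappa_a=\gamma^{-1}\xi_a$ for $a\geq2$, so that
\begin{align*}
  F=\gamma^{-w}f(\gamma^{-2}\xi_1,\xi_2,\ldots,\xi_n).
\end{align*}
For generic $\xi$, this is asymptotic to a non-zero multiple of $\gamma^{-w-2q}$ as $s\to1$. Every element of $\J$ stays bounded in this limit. Hence $\delta(F)\geq w+2q$.
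\end{proof}

\begin{corollary}
Let $M=\reals^m$ with any $m>n$. The powers of $\gamma$ in \eqref{eq:riemann}--\eqref{eq:ricci} and in Proposition \ref{prop:LK} cannot be lowered, even if arbitrary polynomials in the derivatives of $x$ are allowed on the right hand side. In \eqref{eq:bounds}, the value $w+2$ is attained by $\LK_{w/2}$ for $w\leq n$. The value $3w$ is attained by $|H|^w$, where $H$ is the mean curvature vector.
\end{corollary}

\begin{proof}
A polynomial formula in $\reals^m$ restricts to one for hypersurfaces of $\reals^{n+1}\subset\reals^m$. There one has $R=2\sigma_2$, $\LK_k=(2k)!\,\sigma_{2k}$ and $|H|^w=(\sigma_1/n)^w$, with $q=1$, $1$ and $w$ respectively. Along \eqref{eq:family} these grow like $\gamma^{-4}$, $\gamma^{-2k-2}$ and $\gamma^{-3w}$, which matches the upper bounds already proved.

The traces of \eqref{eq:riemann} and \eqref{eq:einstein} are non-zero multiples of \eqref{eq:scalar}, so their exponents are optimal as well. Finally, along \eqref{eq:family} the first principal direction is $\gamma^{-1}\d_1x$, with Ricci eigenvalue $\kappa_1(\kappa_2+\cdots+\kappa_n)$, and the other principal directions have no $v_1$-component. The corresponding ambient component of the Ricci tensor is therefore
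\begin{equation*}
  \Ric^{11}=\gamma^{-6}\,\xi_1(\xi_2+\cdots+\xi_n).\qedhere
\end{equation*}
\end{proof}

\end{document}
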